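# Odd cohomology and real Springer fibers beyond two rows

Claude

*Autonomous unpublished manuscript*

## Summary

Let $OH_\lambda$ be the odd cohomology attached by Lauda and Russell to a partition $\lambda$, and let $X_\lambda$ be the real Springer fiber. Naisse [N] proved that $OH_{(n,n)}$ is the odd center of the odd arc ring, by comparing both with the cohomology of a union of tori. The strongest known extension, due to Eberhardt, Naisse and Wilbert [ENW], covers two-row partitions:
$$OZ(OH^a_b)\simeq OH_{(a,b)}\simeq H^*(X_{(a,b)};\mathbb Z).\tag{0.1}$$
We determine exactly how far this extends. The new ingredient is a differential on $OH_\lambda$, given by left multiplication by $\omega=x_1-x_2+x_3-\cdots$.

**Theorem 1.** *For every partition $\lambda$, the following are equivalent:*

1. *$\lambda_3\le 1$;*
2. *$OH_\lambda$ is torsion-free;*
3. *there is an isomorphism of graded groups $H^*(OH_\lambda,\omega)\simeq H^*(X_\lambda;\mathbb Z)$.*

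*Moreover, the differential vanishes if and only if $\lambda_3=0$, and only then is $OH_\lambda$ a quotient ring of the odd polynomials.*

The second isomorphism of (0.1) thus extends additively to all partitions $(a,b,1^c)$, and to no others. For the others, $OH_\lambda$ cannot be the odd center of any torsion-free ring.

We also compute the groups. Let $\lambda=(a,b,1^c)$ be a partition of $n$ with $b\ge1$, and let $f^\mu$ count the standard tableaux of shape $\mu$. Put
$$U=\sum_{r=1}^b f^{(a+b-r,r,1^c)}q^{2c+r},\qquad \Pi=\prod_{1\le j<c/2}(1+q^{4j-1}),$$
$$U^-=\begin{cases}\Big[\binom{n-1}{b+c}-\binom{n-1}{b-1}\Big]q^{b+c}&c\text{ odd},\\[4pt] \sum_{r=0}^{b-1}\Big[\binom nr-\binom n{r-1}\Big]q^{c+r}+\Big[\binom{n-1}{b+c}-\binom{n-1}{b-2}\Big]q^{b+c}&c\text{ even}.\end{cases}$$

**Theorem 2.** *For this $\lambda$, the graded rank of $H^*(X_\lambda;\mathbb Z)$ is*
$$\beta_\lambda=\begin{cases}1+U&c=0,\\ (1+U+U^-)\,\Pi&c\text{ odd},\\ \big(1+q^{2c-1}+(1+q^{c-1})U+(1-q^c)(U^--q^c)\big)\,\Pi&c\ge2\text{ even}.\end{cases}$$
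*Its torsion is an $\mathbb F_2$-vector space, whose graded dimension $\tau$ is determined by $\operatorname{rk}_qOH_\lambda=\beta_\lambda+(1+q^{-1})\tau$.*

**Example.** The graded rank of $OH_{(2,2,1)}$ is $1+4q+9q^2+11q^3+5q^4$. In degrees $0,\dots,4$, both sides of Theorem 1(3) are
$$\mathbb Z,\quad 0,\quad(\mathbb Z/2)^4,\quad\mathbb Z^6\oplus(\mathbb Z/2)^5,\quad\mathbb Z^5.$$

The proof has three steps.

1. We find torsion in $OH_{(2,2,2)}$ and propagate it to all larger partitions.
2. For $\lambda=(a,b,1^c)$, we write $OH_\lambda$ as a quotient of a ring that is controlled by crossingless matchings with $c$ extra points.
3. We show that the cohomology of this ring obeys the same recursions as the $O(c)$-equivariant cohomology of $X_\lambda$.

## Introduction

Khovanov [Kh] identified the center of his arc ring with the cohomology of the complex $(n,n)$ Springer fiber. Lauda and Russell [LR] defined $OH_\lambda$ by making the variables anticommute in the presentation of De Concini–Procesi and Tanisaki [DP, T]. The odd analogue of Khovanov's theorem was proved in [N], published in [NV], and extended to two rows in [ENW].

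For more rows, [ENW] point out that the real Springer fiber and the module of [LR] part ways, since the latter is not a ring in general. Chen and Nadler [CN] relate the cohomology of real Springer fibers to nearby cycles and to Hecke algebras at $q=-1$. For the full flag manifold, it is known that all torsion has order two [HMW].

One may ask whether $OH_\lambda$ still governs the real Springer fiber. Theorem 1 answers this for every $\lambda$. Its negative part contradicts the assertion of [LR] that $OH_\lambda$ is always free, so we use only the definition from that paper. Freeness is correct for two rows, and the results of [N, NV, ENW] are unaffected.

Several tools come from elsewhere. The monomial recursion is that of Garsia and Procesi [GP], used in the odd setting in [LR]. The auxiliary rings are odd versions of Griffin's rings [Gr]. The derivation $y_i\mapsto y_i^2$ on odd polynomials is due to Ellis and Qi [EQ].

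**General plan.** Sections 1, 2 and 3 carry out the three steps above. Section 4 states what remains open.

## 1. Odd cohomology and real Springer fibers

This section introduces the two objects to be compared and settles the case $\lambda_3\ge2$.

### 1.1 The modules $OH_\lambda$

Let $P_n=\mathbb Z\langle x_1,\dots,x_n\rangle/(x_ix_j+x_jx_i,\ i\ne j)$, with $\deg x_i=1$. The squares $x_i^2$ are central. Put $y_i=(-1)^{i-1}x_i$ and $y^w=y_1^{w_1}\cdots y_n^{w_n}$. With $t$ central, set
$$E(\xi_1,\dots,\xi_m)=(1+\xi_1t)(1-\xi_2t)(1+\xi_3t)\cdots.$$
For $S\subset[n]$, listed in increasing order, define $\epsilon^S_r$ by $E((x_i)_{i\in S})=\sum_r\epsilon_r^St^r$. We write $\epsilon_r=\epsilon_r^{[n]}$, so that $\omega=\epsilon_1$.

**Definition 1.1.** For a partition $\mu$ with transpose $\mu'$, put
$$\rho_k(n,\mu)=n-|\mu|+\mu'_1+\dots+\mu'_k-k.$$
Let $I_{n,\mu}$ be the left ideal generated by the $\epsilon^S_r$ with $|S|=n-k$ and $r>\rho_k(n,\mu)$, for $k\ge0$. For $\lambda\vdash n$, the *odd cohomology* is $OH_\lambda=P_n/I_{n,\lambda}$.

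The element $\omega^2=\sum x_i^2$ is central and lies in $I_{n,\lambda}$. Hence left multiplication by $\omega$ is a differential on $OH_\lambda$.

Let $\mu^{(j)}$ be obtained from $\mu$ by removing a box from row $j+1$ and reordering. If that row is empty, put $\mu^{(j)}=\mu$. A word $w\in\mathbb N^n$ is *admissible* for $(n,\mu)$ if $|\mu|\le n$ and, when $n>0$, the word $(w_1,\dots,w_{n-1})$ is admissible for $(n-1,\mu^{(w_n)})$.

**Lemma 1.2.** *Let $M=P_n/I_{n,\mu}$. The map $f\mapsto fy_n^j$ induces a surjection*
$$P_{n-1}/I_{n-1,\mu^{(j)}}\to y_n^jM/y_n^{j+1}M.$$
*In particular, the admissible monomials $y^w$ span $M$.*

*Proof.* Write $\rho_k=\rho_k(n,\mu)$. Then $\rho_k(n-1,\mu^{(j)})$ equals $\rho_k-1$ if $\mu_{j+1}\le k$, and $\rho_k$ otherwise. Let $S\subset[n-1]$ have size $n-1-k$. We have
$$\epsilon_r^{S\cup\{n\}}=\epsilon_r^S\pm y_n\epsilon^S_{r-1}.$$
If $r>\rho_k$, this shows that the class of $y_n^j\epsilon_r^S$ lies in $y_n^{j+1}M$.

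If $r=\rho_k$ and $\mu_{j+1}\le k$, applying it $j$ times gives $y_n^j\epsilon^S_r=\pm\epsilon^S_{r+j}$ in $M$. This vanishes, because $\mu'_{k+1}\le j$ implies $r+j>\rho_{k+1}$. ∎

### 1.2 Real Springer fibers

Let $z$ be a nilpotent endomorphism of $V=\mathbb R^n$ of Jordan type $\lambda$. Then $X_\lambda$ is the space of complete flags $V_\bullet$ with $zV_i\subset V_{i-1}$.

We recall Spaltenstein's paving [Sp]. Let $v_1,v_2,\dots$ be the eigenvectors of the Jordan blocks, ordered by decreasing block size. The flags with
$$V_1\subset\langle v_1,\dots,v_{j+1}\rangle,\qquad V_1\not\subset\langle v_1,\dots,v_j\rangle$$
form a copy of $\mathbb R^j\times X_{\lambda^{(j)}}$. To see this, use the automorphisms of $(V,z)$ that add to block $j+1$ multiples of its embeddings in the earlier blocks. Iterating, we get one cell of dimension $|w|$ for each admissible word $w$. The same construction paves the complex Springer fiber.

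**Lemma 1.3.** *There is a ring isomorphism $OH_\lambda\otimes\mathbb F_2\simeq H^*(X_\lambda;\mathbb F_2)$ sending $x_i$ to $w_1(V_i/V_{i-1})$. The admissible monomials form a basis of this ring.*

*Proof.* We use two published facts.

- The integral cohomology of the complex Springer fiber is the quotient of that of the flag variety by the commutative version of $I_{n,\lambda}$ ([DP, T]; see [AH] for integral coefficients).
- There is a degree-halving isomorphism between the mod 2 cohomology rings of the complex and real flag varieties. It matches $c_1$ with $w_1$, and the class of a subvariety defined over $\mathbb R$ with the class of its real points [BH].

The Zariski closures of the cells give bases of the mod 2 homology of the complex and real Springer fibers. By the first fact, the complex classes remain independent in the flag variety. By the second, so do the real classes, and the two families have the same annihilator. This gives the isomorphism. The last assertion follows from Lemma 1.2 by counting cells. ∎

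Put $N(\lambda)=\sum_i(i-1)\lambda_i=\sum_{i<j}\min(\lambda_i,\lambda_j)$.

**Lemma 1.4.** *The rank of $H^{N(\lambda)}(X_\lambda;\mathbb Z)$ is the number of admissible words of degree $N(\lambda)$.*

*Proof.* Let a product of groups $\{\pm1\}$ rescale the Jordan blocks, with coordinate characters $\alpha_i$. It preserves the cells and acts on each cell coordinate by some $\alpha_i\alpha_j$.

A coordinate of character $\alpha_i\alpha_j$ appears only when one of these two blocks is shortened while the other is at least as long. So a cell has at most $\min(\lambda_i,\lambda_j)$ such coordinates.

It follows that no cell has dimension above $N(\lambda)$, and that all cells of dimension $N(\lambda)$ have the same orientation character. A cell of dimension $N(\lambda)-1$ has a different character. Hence, rationally, no connecting map of the paving hits a top cell. ∎

### 1.3 Partitions containing $(2,2,2)$

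**Proposition 1.5.** *If $\lambda_3\ge2$, the rank of $OH_\lambda$ in degree $N(\lambda)$ is smaller than the number of admissible words of that degree. Consequently, conditions (2) and (3) of Theorem 1 both fail.*

*Proof.* First let $\lambda=(2,2,2)$. The left ideal $I=I_{6,\lambda}$ contains $\epsilon_1,\epsilon_2,\epsilon_3$, and $\epsilon_3^S$ for $|S|=5$. Put $u=y_5$, $v=y_6$ and $a_r=\epsilon_r^{[4]}$. Then
$$\epsilon_r=a_r+(-1)^{r-1}(u+v)a_{r-1}+uv\,a_{r-2}.$$
Modulo $I$, we obtain successively
$$a_1\equiv-u-v,\qquad a_2\equiv-u^2-v^2-uv,\qquad a_3\equiv(u+v)(u^2+v^2).$$
Therefore
$$\epsilon_3^{\{1,2,3,4,5\}}=a_3+ua_2\equiv v^3,\qquad \epsilon_3^{\{1,2,3,4,6\}}=a_3-va_2\equiv u^3+2u^2v+2v^3.$$
So $su^2\in I$, where $s=u+2v$. Now $s^2=u^2+4v^2$ and $\omega s+s\omega=2u^2+4v^2$. Hence
$$4x_5^2x_6^2=(2s-\omega)\cdot su^2-su^2\cdot\omega\ \in I.\tag{1.1}$$
Thus $4$ kills the admissible monomial $y_3y_4y_5^2y_6^2$, which has degree $6=N(\lambda)$. This proves the rank inequality for $(2,2,2)$.

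If $\lambda$ strictly contains $(2,2,2)$, remove a corner, in row $j+1$ say, so that $\lambda^{(j)}$ still contains $(2,2,2)$. Then $N(\lambda)=N(\lambda^{(j)})+j$, and the inequality follows by induction from Lemma 1.2.

By Lemma 1.3, the rank of $OH_\lambda$ is smaller than its dimension modulo 2, so it has 2-torsion. By Lemma 1.4, the two sides of (3) have different ranks in degree $N(\lambda)$. ∎

## 2. Odd cohomology for the partitions $(a,b,1^c)$

In this section we prove that $OH_\lambda$ is free when $\lambda_3\le1$. Fix $a\ge b\ge0$ and $c\ge0$, and put $n=a+b+c$. Let $\lambda=(a,b,1^c)$, with zero parts omitted, and define
$$R=R(a,b,c)=P_n/I_{n,(a,b)}.$$
The relations of $R$ are the $\epsilon_r^S$ with $|S|=n-k$ and $r>c+\min(k,b)$. Adding $\epsilon_1,\dots,\epsilon_c$ gives the relations of $OH_\lambda$.

### 2.1 Diagrams

**Definition 2.1.** A *diagram* $\alpha$ of type $(a,b,c)$ consists of $c$ *free* points of $[n]$, together with a crossingless matching of the other points by $b$ arcs and $a-b$ rays. An arc may enclose free points, but not rays.

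Let $I_\alpha$ be the two-sided ideal generated by $x_i$ for each ray $i$, and by $x_i-x_j$ and $x_i^2$ for each arc $(i,j)$. Put $A_\alpha=P_n/I_\alpha$.

Thus $A_\alpha$ has one anticommuting variable for each free point and one for each arc. The arc variables square to zero.

**Lemma 2.2.** *We have $I_{n,(a,b)}\subset I_\alpha$.*

*Proof.* Let $\eta$ be an arc variable and $\xi$ a linear form in $A_\alpha$. Then
$$(1+\eta t)(1-\xi t)=(1+(2\eta-\xi)t)(1-\eta t),\qquad(1+\eta t)(1-\eta t)=1.$$
These identities, used with $t$ or $-t$, give
$$E(\dots,\eta,\xi_1,\dots,\xi_m,\eta,\dots)=E(\dots,2\eta-\xi_1,\dots,2\eta-\xi_m,\dots).$$
Let $|S|=n-k$. In $E((x_i)_{i\in S})$, remove in this way every arc with both ends in $S$, innermost first. The entries at the rays remain zero.

The other remaining entries come from free points, or from arcs with exactly one end in $S$. There are at most $c+\min(k,b)$ of them, which bounds the degree in $t$. ∎

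**Proposition 2.3.** *The admissible monomials form a basis of $R$, and $R\to\prod_\alpha A_\alpha$ is a split injection of groups. In particular, $I_{n,(a,b)}=\bigcap_\alpha I_\alpha$ and $R$ is a ring.*

*Proof.* Read an admissible word $w$ from right to left, keeping track of the current shape $(a',b')$. We build a diagram $\alpha(w)$ as follows.

- If row $w_i+1$ of the current shape is empty, the point $i$ is free.
- Otherwise, if $w_i=1$ or $a'=b'$, the point $i$ opens an arc.
- Otherwise, $i$ closes the most recently opened arc, or is a ray if no arc is open.

At every stage, $a'-b'$ is the number of open arcs plus the number of the $a-b$ rays not yet placed. So $\alpha(w)$ has type $(a,b,c)$.

The image of $y^w$ in $A_{\alpha(w)}$ is a basis monomial up to sign. Let $\phi_w$ be the functional that takes its coefficient. Then $\phi_w(y^{w'})\neq0$ only if $w'$ is obtained from $w$ by moving some letters $1$ from the right end of an arc to its left end. So the matrix $(\phi_w(y^{w'}))$, indexed by admissible words, is triangular with diagonal entries $\pm1$. Lemmas 1.2 and 2.2 complete the proof. ∎

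The ideal $I_\alpha$ is spanned by the monomials that vanish in $A_\alpha$ and by the binomials that move an exponent $1$ along an arc. This has two consequences.

First, $R$ has a second grading, by the number of distinct variables in a monomial. Second, sorting monomials by the set $T$ of variables with exponent at least $2$ gives
$$R=\bigoplus_{T\subset[n]}\Big(\bigotimes_{i\in T}y_i^2\,\mathbb Z[y_i]\Big)\otimes\bar R_T,\tag{2.1}$$
where $\bar R_T$ is a quotient of the exterior algebra on the variables outside $T$.

### 2.2 The odd center

For $c=0$, we recover the theorem of [N] through an algebraic form of Khovanov's cell argument [Kh]. Put
$$Z=\Big\{(f_\alpha)\in\prod_\alpha A_\alpha\ :\ f_\alpha\equiv f_{\alpha'}\bmod I_\alpha+I_{\alpha'}\ \text{ for all }\alpha,\alpha'\Big\}.$$
For $a=b$, the rings $A_\alpha$ and $P_n/(I_\alpha+I_{\alpha'})$ are the exterior algebras on the circles of the corresponding closed diagrams. So $Z$ is the odd center of the odd arc ring, by its characterization in [N].

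**Proposition 2.4.** *If $c=0$, then $OH_\lambda=R\to Z$ is a ring isomorphism.*

*Proof.* Call an arc a *root* if it is outermost and has no ray on its left. There are $2^{\#\text{roots}}$ admissible words $w$ with $\alpha(w)=\alpha$.

Let $u$ be any other arc of $\alpha$. Reconnect it with the arc $u'$ immediately enclosing it or, if there is none, with the nearest ray on its left. This gives a diagram $\alpha'$ whose arcs have a smaller sum of right ends. Moreover, $I_\alpha+I_{\alpha'}=I_\alpha+(g_u)$, where $g_u=x_u-x_{u'}$ in the first case and $g_u=x_u$ in the second.

The $g_u$ and the root variables form a basis of the linear forms of $A_\alpha$. So if an element of $Z$ vanishes on all diagrams with a smaller sum, then $f_\alpha$ is a multiple of $\prod g_u$. These multiples form a group of rank $2^{\#\text{roots}}$. Hence $\operatorname{rk}Z\le\operatorname{rk}R$. Since $R$ is a direct summand of $Z$, the two are equal. ∎

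### 2.3 Freeness

Let $O\Lambda_n\subset P_n$ be the subring generated by the $\epsilon_r$. By [EKL, §2.1], the products of the $\epsilon_r$ with weakly decreasing indices form a basis of it. Reversing products shows that the same holds with weakly increasing indices.

It follows that the map $O\Lambda_n\to O\Lambda_k$ that kills the last $n-k$ variables has kernel $\sum_{r>k}O\Lambda_n\epsilon_r$. In particular, $R$ is a right $O\Lambda_c$-module. For $0\le k\le c$, put
$$R_k=R\Big/\sum_{r>k}R\epsilon_r,\qquad\text{so that }R_c=R\text{ and }R_0=OH_\lambda.$$

**Proposition 2.5.** *The ring $R$ is a free right $O\Lambda_c$-module on the monomials admissible for $(n,\lambda)$. Hence $OH_\lambda$ is free, and for $1\le k\le c$ there are exact sequences of free abelian groups*
$$0\to R_k\xrightarrow{\ \cdot\,\epsilon_k\ }R_k\to R_{k-1}\to0.\tag{2.2}$$

*Proof.* These monomials generate $R$, by Lemma 1.2 and induction on the degree. It remains to compare graded ranks. Let $G_{n,\mu}$ be the generating series of admissible words. We claim that
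$$G_{n,\lambda}=G_{n,(a,b)}\prod_{r=1}^c(1-q^r).$$
Argue by induction on $n$, sorting words by their last letter. Let $\ell$ be the number of nonempty rows of $(a,b)$. The letters smaller than $\ell$ contribute matching terms. If $c=0$ there are no other letters. Otherwise, the other letters contribute
$$q^\ell\,\frac{1-q^c}{1-q}\,G_{n-1,(a,b,1^{c-1})}\ \text{ to }G_{n,\lambda},\qquad \frac{q^\ell}{1-q}\,G_{n-1,(a,b)}\ \text{ to }G_{n,(a,b)}.$$
These also match, which proves the claim. ∎

## 3. Isomorphism between $H^*(OH_\lambda,\omega)$ and $H^*(X_\lambda)$

We keep the notation of Section 2. We set up an algebraic and a topological theory, and compute them side by side.

### 3.1 Definition of the two theories

Define two differentials on $P_n$ by
$$d_+y^w=\sum_{w_i\text{ odd}}y_iy^w,\qquad d_-y^w=\sum_{w_i\text{ even}}y_iy^w.$$
Each is a tensor product of one-variable differentials, and
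$$2d_\pm f=\omega f\mp(-1)^{|f|}f\omega.$$
They descend to $R$, since $R$ is a torsion-free quotient ring.

Directly from the definition, $d_-\epsilon_r=\delta_r\epsilon_{r+1}$, where $\delta_r$ is $1$ for even $r$ and $0$ for odd $r$. It follows that
$$d_\pm(f\epsilon_r)=(d_\mp f)\epsilon_r\mp(-1)^{|f|}\delta_r f\epsilon_{r+1},\qquad d_\pm(gf)=(d_+g)f+(-1)^{|g|}g\,d_\pm f.\tag{3.1}$$
So $d_\pm$ descend to each $R_k$. On $OH_\lambda$ they agree with a single differential $d$, and $2d$ is multiplication by $\omega$.

**The algebraic theory.** Let $K$ be any field. Put $H_k^\pm=H^*(R_k\otimes K,d_\pm)$, and let $e_k$ be right multiplication by $\epsilon_k$.

**The topological theory.** Let $K$ be a field of characteristic other than 2. The group $O(c)$ acts on $X_\lambda$ through the sum $Q$ of the last $c$ Jordan blocks. Put $H_k^\pm=H^*_{O(k)}(X_\lambda;K_\pm)$, where $K_+$ is trivial and $K_-$ is the determinant character. Let $e_k$ be multiplication by the Euler class of the standard representation of $O(k)$.

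In both theories, $e_k:H_k^\mp\to H_k^\pm$ has degree $k$, and $e_0=1$. The space $H_0^+=H_0^-$ depends only on $\lambda$, and we denote its Poincaré series by $\beta$. We write $h^\pm(a,b,c)$, or simply $h^\pm$, both for $H_c^\pm$ and for its Poincaré series.

**Lemma 3.1.** *In both theories, for $1\le k\le c$:*

1. *there is a long exact sequence $\cdots\to H_k^\mp\xrightarrow{e_k}H_k^\pm\to H_{k-1}^\pm\to\cdots$;*
2. *if $k$ is odd, then $(f,g)\mapsto f+e_{k-1}g$ is an isomorphism $H_k^\pm\oplus H_k^\mp\to H^\pm_{k-1}$;*
3. *if $k$ is even, then $e_k^2=0$.*

*Proof. Algebraic theory.* Part (1) comes from (2.2). For odd $k$ and a cocycle $g$, formula (3.1) shows that the connecting map sends $g\epsilon_{k-1}$ to $\pm g$. This gives (2).

For (3), expand the identity
$$(1+y_1t)\cdots(1+y_nt)(1-y_nt)\cdots(1-y_1t)=\prod_i(1-x_i^2t^2).$$
It shows that the central element $p=\sum_{i_1<\dots<i_k}x_{i_1}^2\cdots x_{i_k}^2$ equals $\sum_r\pm\epsilon_{2k-r}\epsilon_r$. So $p$ acts on $R_k$ as $\pm\epsilon_k^2$. But $p=d_+\big(\sum y_{i_1}x_{i_2}^2\cdots x_{i_k}^2\big)$, so it acts null-homotopically by (3.1).

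*Topological theory.* Part (1) is the Gysin sequence of the bundle with fiber $O(k)/O(k-1)=S^{k-1}$. For $k=1$, part (2) is the decomposition of the cohomology of a double cover. For odd $k\geq3$, it follows from the Leray–Hirsch theorem, since $e_{k-1}$ restricts to twice a generator on the fiber.

Finally, $e_k^2$ is a Pontryagin class of the equivariant bundle $V$. The tautological flag splits $V$ into line bundles, so this class vanishes when $2$ is invertible. ∎

Let $p_k$ be the Poincaré series of $H_k^+\oplus H_k^-$. Part (2) gives $\beta=p_1$ when $c\ge1$.

For odd $k\ge3$, parts (2) and (3) show that the kernel and the image of $e_{k-1}$ both equal $e_{k-1}(H_k^+\oplus H_k^-)$. By (1), we get $p_{k-2}=(1+q^{2k-3})p_k$. Therefore
$$\beta=\begin{cases}h^+&c=0,\\(h^++h^-)\,\Pi&c\text{ odd},\\ \big((1+q^{c-1})(h^++h^-)-(1+q^{-1})\iota\big)\,\Pi&c\ge2\text{ even},\end{cases}\tag{3.2}$$
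where $\iota$ is the Poincaré series of the image of $e_c$ on $h^+\oplus h^-$.

### 3.2 Computation of $h^+$ and $h^-$

Below, a triple $(a-1,a,c)$ is read as $(a,a-1,c)$.

**Lemma 3.2.** *In both theories, if $b=0$ and $n\ge1$, then $h^+=1$ and $h^-=\binom{n-1}{c}q^c$.*

*If $b\ge1$, the complexes computing $h^\pm$ have filtrations $F_0\supset F_1\supset F_2$, compatible with $e_c$, such that*
$$H^\pm(F_0/F_1)=h^\pm(a-1,b,c),\qquad H^\pm(F_1/F_2)=\theta\,h^\pm(a,b-1,c),$$
$$H^+(F_2)=\theta'\,h^+(a,b,c-1),\qquad H^-(F_2)=0,$$
*where $\deg\theta=1$ and $\deg\theta'=2$. If $c=0$, then $F_2=0$. If $c\ge1$, the connecting map sends $\theta$ to a nonzero multiple of $\theta'$.*

*The groups with sign $+$ carry an involution $\sigma$, compatible with these identifications and with the exact sequences. It fixes $1$ and negates $\theta$ and $\theta'$.*

*Proof. Algebraic theory.* Take $F_j=y_n^jR$, $\theta=y_n$ and $\theta'=y_n^2=d_+\theta$. By Proposition 2.3, the surjections of Lemma 1.2 are bijections, and
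$$F_2=R(a,b,c-1)\otimes y_n^2K[y_n].$$
The second factor has cohomology $Ky_n^2$ for $d_+$ and is acyclic for $d_-$. Let $\sigma$ multiply a monomial in $m$ distinct variables by $(-1)^m$.

If $b=0$, then $R$ has as a basis the monomials in at most $c$ distinct variables. The differential $d_+$ preserves the set of variables, and each nonempty set gives an acyclic summand. For $d_-$, the summands of (2.1) with $T\neq\emptyset$ are acyclic. What remains is the Koszul complex of $\omega$, truncated above degree $c$. This gives the stated values.

*Topological theory.* Let $X^0\subset X^1\subset X_\lambda$ be defined by $V_1=\langle v_1\rangle$ and by $V_1\subset\langle v_1,v_2\rangle$. Let $F_1$ and $F_2$ be the equivariant cochains relative to $X^0$ and $X^1$. As in §1.2,
$$X^0=X_{(a-1,b,1^c)},\qquad X^1\setminus X^0=\mathbb R\times X_{(a,b-1,1^c)}.$$
Fix a line $L\subset Q$. The automorphisms of $(V,z)$ given by $\operatorname{Hom}(L,\langle v_1,v_2\rangle)$ identify
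$$X_\lambda\setminus X^1=O(c)\times_{O(1)\times O(c-1)}\big(\operatorname{Hom}(L,\langle v_1,v_2\rangle)\times X_{(a,b,1^{c-1})}\big).$$
The factor $O(1)$ preserves the orientation of the plane and acts trivially on the last space. The Thom isomorphism now gives all four groups.

The classes $\theta$ and $\theta'$ are Thom classes pulled back from $\mathbb P(\ker z)=\mathbb{RP}^{c+1}$. For $c\ge1$, this space has no equivariant $H^1$ with coefficients in $K$. Hence $\theta$ has nonzero coboundary.

Let $\sigma$ act by $-1$ on the second Jordan block, and $\sigma'$ by $-1$ on the first. Then $\sigma$ negates both Thom classes. On flags, $\sigma\sigma'$ acts as $-1\in O(c)$, so
$$\sigma\sigma'=(\pm1)^c\quad\text{on }h^\pm.\tag{3.3}$$
In particular, exchanging the two blocks does not change $\sigma$ on $h^+$.

If $b=0$ and $a,c\ge1$, the complement of $X^0$ has the same description, with the plane replaced by the line $\operatorname{Hom}(L,\langle v_1\rangle)$. Now $O(1)$ reverses the orientation. So the complement contributes $0$ to $h^+$ and $q\,h^-(a,0,c-1)$ to $h^-$. For $c=0$ the space is a point, and for $a=0$ it is $O(c)/\{\pm1\}^c$. The stated values follow by Pascal's rule. ∎

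**Proposition 3.3.** *In both theories, $h^+=1+U$ for $b\geq1$, and $H^+(F_1)\to h^+$ is injective.*

*Proof.* Call a class of degree $j$ *pure* if $\sigma$ acts on it by $(-1)^{j-c}$. We prove by induction on $n$ that, in addition, every class of positive degree is pure.

By induction, all classes of the three subquotients are pure, except possibly $1$, $\theta$ and $\theta'$. A connecting map raises the degree by one and commutes with $\sigma$. So it cannot send a pure class to a nonzero pure class.

If $c\ge1$, the classes $\theta$ and $\theta'$ cancel each other. If $c=0$, the class $\theta$ is pure. The class $1$ always lifts. Hence $H^+(F_1)$ is pure and injects into $h^+$. Writing $\bar h=h^+-1$, we get
$$\bar h(a,b,c)=\bar h(a-1,b,c)+q\,\bar h(a,b-1,c)+q^2\,\bar h(a,b,c-1),$$
with the last term replaced by $q$ when $c=0$. The polynomial $U$ satisfies this recursion by the branching rule for standard tableaux. ∎

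For $h^-$, we need a fact about the exterior algebra $\Lambda_n=P_n/(x_1^2,\dots,x_n^2)$.

**Lemma 3.4.** *The degree $j$ part $\Lambda_n^j$ lies in the ideal $J$ generated by the $\epsilon_s$ with $s\ge2j-n$.*

*Proof.* Put $r=2j-n$. We may assume $r\ge1$, and we use induction on $n$. Write $\epsilon_s=\epsilon'_s+\epsilon'_{s-1}y_n$, with $\epsilon'_s\in\Lambda_{n-1}$.

For $s\ge r$, we have $\epsilon_s'y_n=\epsilon_sy_n\in J$. Hence $\epsilon'_s\in J$ for $s\ge r+1$, and so $\Lambda^j_{n-1}\subset J$ by induction.

Again by induction, $\Lambda_{n-1}^{j-1}y_n$ is spanned by elements $g\epsilon_s'y_n$ with $g\in\Lambda_{n-1}$ and $s\ge r-1$. Those with $s\ge r$ lie in $J$. Finally, $g\epsilon'_{r-1}y_n=g\epsilon_r-g\epsilon'_r$ lies in $J+\Lambda^j_{n-1}=J$. ∎

**Proposition 3.5.** *In both theories, $h^-=U^-$ for $b\geq1$. If $c$ is even, then $H^-(F_1)\to h^-$ is injective.*

*Proof.* We prove the following by induction on $n$. If $c$ is odd and $a=b$, then $h^-=0$. In all other cases, the connecting map
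$$\partial:h^-(a-1,b,c)\to\theta\,h^-(a,b-1,c)$$
vanishes, so that $h^-(a,b,c)=h^-(a-1,b,c)+q\,h^-(a,b-1,c)$. The formula for $U^-$ then follows from Pascal's rule and Lemma 3.2.

If $c$ is odd and $a>b$, the source and target of $\partial$ are both concentrated in degree $b+c$. So $\partial=0$. We treat the remaining cases in each theory.

*Topological theory.* If $a=b$, then $\sigma\sigma'$ lies in the circle group that rotates the two equal blocks. So it acts trivially on $h^-$. For odd $c$, formula (3.3) forces $h^-=0$.

For even $c$, formula (3.3) shows that exchanging the blocks does not change $\sigma$. By induction, starting from $b=0$, the involution $\sigma$ acts in degree $j$ by $(-1)^{j}$ on the source and target of $\partial$. Hence $\partial=0$, and the same purity holds for $h^-$.

*Algebraic theory.* The summands of (2.1) with $T\ne\emptyset$ are acyclic for $d_-$. So we may replace $R$ by $\bar R=R/(x_1^2,\dots,x_n^2)$, whose basis consists of the squarefree admissible monomials.

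This ring vanishes above degree $b+c$. Its differential is multiplication by $\omega$, and $\omega\epsilon_r=\epsilon_{r+1}$ for even $r$. By Lemma 3.4, its part of degree $b+c$ lies in the ideal generated by the $\epsilon_s$ with $c-(a-b)\le s\le c$.

Suppose $c$ is odd and $a=b$. Then this part consists of multiples of $\epsilon_c=\omega\epsilon_{c-1}$, so it carries no cohomology. Thus $\partial$ is a surjection between spaces of equal dimension, and $h^-=0$.

Suppose $c$ is even. Multiples of $\epsilon_c$ are then cocycles. We add to the induction the claim that they span $h^-$ in degrees below $b+c$, and in all degrees if $a\le b+1$.

The claim in degree $b+c$ follows from the description above, because $\epsilon_{c-1}$ is a multiple of $\omega$. The target of $\partial$ vanishes above degree $b+c$. In degrees below $b+c$, the source is spanned by multiples of $\epsilon_c$; when $a=b$, this uses the claim in all degrees for $(a,a-1,c)$. These multiples lift to cocycles, so $\partial=0$. The resulting short exact sequence gives the claim in degrees below $b+c$. ∎

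### 3.3 Rank of the Euler class

**Proposition 3.6.** *Let $c\ge2$ be even, let $b\ge1$, and write $e=e_c$. In both theories, $e\cdot1\ne0$, and $e$ is injective on $h^-$ in degrees greater than $c$. Consequently,*
$$\iota=q^c+q^c(U^--q^c).$$

*Proof.* Suppose first that $b=1$, and put $B=\binom{n-1}{c+1}$. Then
$$h^+=1+Bq^{2c+1},\qquad h^-=q^c+Bq^{c+1}.$$
The same partition also has type $(a,0,c+1)$. For that type, (3.2) and Lemma 3.2 give
$$\beta=(1+Bq^{c+1})(1+q^{2c-1})\,\Pi.$$
Comparing with (3.2) for $(a,1,c)$ yields $\iota=q^c+Bq^{2c+1}$. This proves both assertions for $b=1$.

For any $b\geq1$, the map $h^-(a,b,c)\to h^-(a-1,b,c)$ is bijective in degree $c$. Hence $e\cdot 1$ spans the degree $c$ part of $h^-$ for all $b\geq1$, and also for the type $(1,0,c)$.

Now let $b\ge2$, and argue by induction on $n$. Let $u\in h^-$ have degree $j>c$, with $eu=0$. By induction, $u$ maps to zero in $h^-(a-1,b,c)$. So $u=\theta u'$, with $u'\in h^-(a,b-1,c)$.

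Since $H^+(F_1)$ injects into $h^+$, we get $eu'=0$. By induction, $u'=0$ unless $j=c+1$. In that case, $u$ is a scalar multiple of $\theta e$.

To treat this last case, we use a restriction map to the type $(1,1,c)$.

- Topologically, restrict to the flags with $V_{c+2}=\ker z$ and with the later spaces fixed.
- Algebraically, kill the first $n-c-2$ variables and renumber the remaining $y_i$. This is well defined by Proposition 2.3, since a diagram of type $(1,1,c)$ extends to one of type $(a,b,c)$ by adding arcs and rays on its left.

In both theories, this map respects the filtration and $e$, and sends $\theta e$ to $\theta e$. The latter class is nonzero by Proposition 3.5, and is not killed by $e$, by the case $b=1$. Hence $u=0$.

Finally, $e^2=0$, so $e$ kills the degree $c$ part of $h^-$. If $f\in h^+$ has positive degree, then $e(ef)=0$, so $ef=0$ by the injectivity just proved. This gives the formula for $\iota$. ∎

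### 3.4 Proof of the theorems

*Proof of Theorems 1 and 2.* The case $\lambda_3\ge2$ is Proposition 1.5, and the case $\lambda=(n)$ is trivial. So let $\lambda=(a,b,1^c)$ with $b\ge1$. By Proposition 2.5, $OH_\lambda$ is free.

Substituting Propositions 3.3, 3.5 and 3.6 into (3.2) gives $\beta=\beta_\lambda$ in both theories.

On the algebraic side, this holds over every field. Hence $H^*(OH_\lambda,d)$ is torsion-free, and $(OH_\lambda,d)$ is a direct sum of copies of $\mathbb Z$ and of $\mathbb Z\xrightarrow{1}\mathbb Z$. Since $\omega$ acts as $2d$, the group $H^*(OH_\lambda,\omega)$ has graded rank $\beta_\lambda$, and its torsion is as described in Theorem 2.

On the topological side, it holds in every characteristic other than 2. So $H^*(X_\lambda;\mathbb Z)$ has graded rank $\beta_\lambda$ and no odd torsion.

Under Lemma 1.3, the differential $d$ reduces to the derivation $x_i\mapsto x_i^2$, which is the Bockstein $Sq^1$. The algebraic theory over $\mathbb F_2$ therefore shows that the $Sq^1$-cohomology has Poincaré series $\beta_\lambda$. So the Bockstein spectral sequence degenerates at its second page, and all torsion has order 2.

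By the universal coefficient theorem and Lemma 1.3, this torsion has graded dimension $\tau$. This proves Theorem 2 and the equivalences in Theorem 1.

If $\lambda_3=0$, then $OH_\lambda=R$ is a ring in which $\omega=0$. If $\lambda_3>0$, then $I_{n,\lambda}\subset I_{n,(n-2,1,1)}$. In the free group $OH_{(n-2,1,1)}$, we have $\omega y_n=2y_n^2\ne0$. So $\omega$ acts nontrivially on $OH_\lambda$, and $I_{n,\lambda}$ is not two-sided. ∎

## 4. Going further

### 4.1 Modifying the ideal

The failure at $(2,2,2)$ cannot be repaired by choosing other lifts of the relations while keeping the map to $OH_{(3,2,1)}$.

Indeed, suppose that $J\subset I_{6,(3,2,1)}$ is a homogeneous left ideal, that $P_6/J$ is torsion-free, and that $J$ agrees with $I_{6,(2,2,2)}$ modulo 2. The ideals of $(2,2,2)$ and $(3,2,1)$ have the same generators in degrees at most 3. In these degrees, $J$ and $I_{6,(3,2,1)}$ are therefore nested direct summands of equal rank, so they coincide.

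Then (1.1) gives $4x_5^2x_6^2\in J$, and hence $x_5^2x_6^2\in J$. This contradicts Lemma 1.3.

### 4.2 Open questions

The isomorphism in Theorem 1(3) is additive, and it is obtained by computing both sides. We have not constructed a chain map that induces it, nor an arc algebra with this center when $c>0$.

We also leave open the computation of $H^*(X_\lambda;\mathbb Z)$ for $\lambda_3\ge2$. Theorem 1 and §4.1 show that a model for these partitions must differ from the construction of [LR] by more than a change of signs in its relations.
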